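\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[An elementary proof of exact mobility edges]
{An elementary proof of exact mobility edges for 1D quasiperiodic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Xia, You, Zheng and Zhou proved that the generalized Aubry--Andr\'e
model and the quasi-periodic mosaic model have exact mobility edges. For every
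Diophantine frequency, explicit energies separate purely absolutely continuous
spectrum, for every phase, from Anderson localization, for almost every phase.
We give a short, self-contained proof. Both halves follow from one inequality
for a three-term recurrence, applied once to the operator and once to its Aubry
dual. Lyapunov exponents, Avila's global theory, almost reducibility and KAM
theory are not used.
\end{abstract}

\maketitle

\section{Introduction}

Anderson \cite{Anderson} discovered that disorder can localize a quantum
particle. When localized and extended states occupy different parts of one
spectrum, an energy that divides them is called a \emph{mobility edge} (ME).
For a few one-dimensional quasi-periodic models the ME is given by a formula.
Two such models, proposed in \cite{GPD} and \cite{WXYZ}, were treated rigorously
by Wang, Xia, You, Zheng and Zhou \cite{WXYZZ}. The purpose of this paper is to
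prove their main theorems by elementary means.

Both models are modifications of the almost Mathieu operator (AMO)
\[
(H_{\lambda,\alpha,\theta}u)_n=u_{n+1}+u_{n-1}
+2\lambda\cos2\pi(\theta+n\alpha)\,u_n
\]
on $\ell^2(\Z)$. Let $\|y\|$ be the distance from $y\in\R$ to $\Z$. We write
$\alpha\in DC$ if there are $\gamma,\sigma>0$ with
$\|k\alpha\|\ge\gamma|k|^{-\sigma}$ for all integers $k\neq0$. For such
$\alpha$, the AMO is localized for almost every $\theta$ if $|\lambda|>1$
\cite{J99}, and absolutely continuous for every $\theta$ if $|\lambda|<1$
\cite{AJ1,A01}. Its transition does not depend on the energy, so it has no ME.

We say that an operator is \emph{purely absolutely continuous} (a.c.) in
$S\subset\R$ if its restriction to the spectral subspace of $S$ is absolutely
continuous. It has \emph{Anderson localization} in $S$ if that subspace is
spanned by exponentially decaying eigenfunctions. For the potentials $V$ below,
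the spectrum $\Sigma(V)$ does not depend on $\theta$. Its minimum and maximum
are denoted by $\underline E(V)$ and $\overline E(V)$.

\subsection{ME for the generalized Aubry--Andr\'e model}
The generalized Aubry--Andr\'e (GAA) model of Ganeshan, Pixley and Das Sarma
\cite{GPD} is
\[
(H_{V_1,\alpha,\theta}u)_n=u_{n+1}+u_{n-1}
+\frac{2\lambda\cos2\pi(\theta+n\alpha)}{1-\tau\cos2\pi(\theta+n\alpha)}\,u_n .
\]

\begin{theorem}\label{thm-gaa}
Let $\alpha\in DC$, $|\tau|<1$ and $\lambda\ne0$. Then $H_{V_1,\alpha,\theta}$
\begin{itemize}
\item is purely a.c.\ in $\{E:\sgn(\lambda)\tau E<2(1-|\lambda|)\}$ for every
$\theta$;
\item has Anderson localization in $\{E:\sgn(\lambda)\tau E>2(1-|\lambda|)\}$
for almost every $\theta$.
\end{itemize}
In particular, when $\lambda\tau>0$:
\begin{enumerate}
\item if $|\lambda|<1-\frac{|\tau|}2\overline E(V_1)$, the first set contains
the whole spectrum;
\item if $|\lambda|>1-\frac{|\tau|}2\underline E(V_1)$, the second set contains
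the whole spectrum;
\item if $|\lambda|$ lies strictly between these two values, both sets meet the
spectrum, and the ME is given by $\sgn(\lambda)\tau E=2(1-|\lambda|)$.
\end{enumerate}
\end{theorem}

\subsection{ME for the quasi-periodic mosaic model}
In the mosaic model \cite{WXYZ} the potential acts only on every $\kappa$-th
site:
\[
(H_{V_2,\alpha,\theta}u)_n=u_{n+1}+u_{n-1}
+2\lambda\,\one_{\kappa\Z}(n)\cos2\pi(\theta+n\alpha)\,u_n .
\]

\begin{theorem}\label{thm-k2}
Let $\alpha\in DC$, $\lambda\neq0$ and $\kappa=2$.
\begin{enumerate}
\item If $|\lambda|\overline E(V_2)<1$, then $H_{V_2,\alpha,\theta}$ is purely
a.c.\ for every $\theta$.
\item If $|\lambda|\overline E(V_2)>1$, then $\pm1/\lambda$ are MEs. The
operator is purely a.c.\ in $\{|E|<1/|\lambda|\}$ for every $\theta$, and has
Anderson localization in $\{|E|>1/|\lambda|\}$ for almost every $\theta$.
\end{enumerate}
In \textup{(2)}, each component of these sets meets the spectrum.
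\end{theorem}

For $\kappa=3$, put $E_c^1=\sqrt{1+1/|\lambda|}$ and, if $|\lambda|>1$,
$E_c^2=\sqrt{1-1/|\lambda|}$.

\begin{theorem}\label{thm-k3}
Let $\alpha\in DC$, $\lambda\neq0$ and $\kappa=3$.
\begin{enumerate}
\item If $|\lambda|(\overline E(V_2)^2-1)<1$, then $H_{V_2,\alpha,\theta}$ is
purely a.c.\ for every $\theta$.
\item If $(\overline E(V_2)^2-1)^{-1}<|\lambda|<1$, then $\pm E_c^1$ are MEs.
The operator is purely a.c.\ in $\{|E|<E_c^1\}$ for every $\theta$, and has
Anderson localization in $\{|E|>E_c^1\}$ for almost every $\theta$.
\item If $|\lambda|>1$, then $\pm E_c^1$ and $\pm E_c^2$ are MEs. The operator
is purely a.c.\ in $\{E_c^2<|E|<E_c^1\}$ for every $\theta$, and has Anderson
localization in $\{|E|<E_c^2\}\cup\{|E|>E_c^1\}$ for almost every $\theta$.
\end{enumerate}
In \textup{(2)} and \textup{(3)}, each component of these sets meets the
spectrum.
\end{theorem}

\begin{remark}
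These are Theorems 1.1--1.3 of \cite{WXYZZ}, in the order stated there. We
write $|\lambda|$ to cover both signs of $\lambda$. The interval printed as
$(-E_c^1,E_c^2)$ in the arXiv version should read $(-E_c^1,-E_c^2)$.
\end{remark}

\subsection{A model containing both}
To give the argument only once, we work with
\begin{equation}\label{model}
\begin{gathered}
(H_\theta u)_n=u_{n+1}+u_{n-1}+\one_{\kappa\Z}(n)\,v(\theta+n\alpha)\,u_n,\\
v(\theta)=\frac{2\lambda\cos2\pi\theta}{1-\tau\cos2\pi\theta}.
\end{gathered}
\end{equation}
This is the GAA model if $\kappa=1$ and the mosaic model if $\tau=0$. Define
polynomials in $E$ by $a_0=0$, $a_1=1$, $a_{j+1}=Ea_j-a_{j-1}$, and put
\[
a=a_\kappa,\qquad t=Ea_\kappa-2a_{\kappa-1},\qquad
g=\lambda a+\tfrac\tau2\,t .
\]

\begin{theorem}\label{thm-main}
Let $\alpha\in DC$, $\lambda\in\R$, $|\tau|<1$ and $\kappa\in\Z^+$.
\begin{enumerate}
\item $H_\theta$ is purely a.c.\ in $\{E:|g(E)|<1\}$ for every $\theta$.
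\item $H_\theta$ has Anderson localization in $\{E:|g(E)|>1\}$ for almost every
$\theta$.
\end{enumerate}
\end{theorem}

The case $\tau=0$ is the theorem of \cite{WXYZZ} on the mosaic model with
general $\kappa$.

\subsection{Earlier proofs}
The proof in \cite{WXYZZ} has three parts. First, Avila's global theory
\cite{A4} gives the Lyapunov exponent and sorts the energies into subcritical
and supercritical ones. At subcritical energies, Avila's almost reducibility
theorem \cite{Av10,Av23} is followed by a KAM iteration, upper and lower bounds
on the integrated density of states, and a covering of the resonant energies.
At supercritical energies, Jitomirskaya's method \cite{J99} is adapted to each
model separately.

Localization has since been proved for larger classes of potentials; see, for
example, \cite{HS}. For absolute continuity at \emph{every} phase, the proofs
known to us rest on almost reducibility. This is so for the AMO
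\cite{AJ1,A01} and for the later work on mosaic-type models \cite{WZ}. Those
methods give information that ours does not, such as the formula for the
Lyapunov exponent, but the theorems above do not need it.

\subsection{Main ingredients of the proof}
Apart from textbook analysis, everything we use is proved below. The reader may
take $\kappa=1$ at first; then $a=1$ and $t=E$.

\medskip
\noindent\textbf{One recurrence.}
The eigenvalue equations of $H_\theta$ and of its Aubry dual both reduce to a
three-term recurrence with cosine coefficients. Passing to the dual exchanges
two parameters, whose values are $g(E)$ and $1$. For the GAA model this is a
form of the generalized duality of \cite{GPD}. For the mosaic model, the dual
operator and the reduction to the almost Mathieu equation appear in
\cite{WZ,HSW}.

\medskip
\noindent\textbf{A two-point estimate.}
Proposition~\ref{two-point} says that a solution cannot be large at two distant
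sites, unless the phase lies in a small set that does not depend on $E$. The
use of even determinants and Lagrange interpolation is due to Jitomirskaya
\cite{J99}; see \cite{JKS} for non-constant off-diagonal terms. The lower bound
by the leading coefficient is Herman's \cite{Herman}. Our change is to replace
the Lyapunov exponent by a choice of scale: we use the length $k\le N$ at which
the normalized determinant is largest. This gives uniformity in $E$ at no cost.

\medskip
\noindent\textbf{Absolutely continuous spectrum.}
It is classical that localization of the dual gives bounded Bloch waves, and
hence a.c.\ spectrum for \emph{almost} every phase; see \cite{GJLS,Dam}. The
difficulty is to reach every phase. Let $\mu_\theta$ be the spectral measure of
$\delta_0$. The Fourier coefficients of $\theta\mapsto\mu_\theta$ are averages
of off-diagonal spectral measures of the dual. By the two-point estimate they
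are summable in total variation. So the Fourier series converges to
$\mu_\theta$ for every $\theta$, and no phase is exceptional.

The summability is a form of dynamical localization in expectation, known for
the AMO from \cite{GJ,JK}. The closest earlier argument is that of Kachkovskiy
\cite{Kach} (see also \cite{GK}), who used $\ell^1$ bounds on the dual side to
obtain estimates uniform in the phase, in a study of ballistic transport. We
have not seen this idea used to exclude singular spectrum.

\medskip
\noindent\textbf{Anderson localization.}
This follows at once from the same estimate, applied to the generalized
eigenfunctions of $H_\theta$.

\section{Preliminaries}

We write $\T=\R/\Z$, $\ee(y)=e^{2\pi iy}$ and
$(\Delta u)_n=u_{n+1}+u_{n-1}$. Inner products are linear in the second
variable. Throughout,
\[
\omega=\kappa\alpha,\qquad \theta_n=\theta+n\omega .
\]
Since $\omega\in DC$, we may fix $\gamma,\sigma>0$ with
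$\|k\omega\|\ge\gamma|k|^{-\sigma}$ for $k\ne0$. The three lemmas of this
section are standard.

\subsection{Products along a rotation}
Sharper forms of the first lemma can be found in \cite{AJ}.

\begin{lemma}\label{products}
Fix $A>0$. Let $J$ be an interval of at most $N$ integers, let $\zeta$ be a
complex number, and put $s_j=|1-\zeta\ee(j\omega)|$. As $N\to\infty$, uniformly
in $J$ and $\zeta$:
\begin{enumerate}
\item if $|\zeta|\le1$, then $\prod_{j\in J}s_j\le e^{o(N)}$;
\item if $|\zeta|=1$ and $s_j\ge N^{-A}$ for all $j\in J$, then
$\prod_{j\in J}s_j\ge e^{-o(N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the maximum principle we may assume $|\zeta|=1$. Fix $0<\varepsilon<1$. The
function $f_\varepsilon(y)=\ln\max(|1-\ee(y)|,\varepsilon)$ is continuous, so
unique ergodicity of the rotation gives, uniformly in $J$ and $\zeta$,
\[
\sum_{j\in J}\ln\max(s_j,\varepsilon)=|J|\int_\T f_\varepsilon+o(N).
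\]
As $\varepsilon\to0$ we have
$\int f_\varepsilon\to\int\ln|1-\ee(y)|\,dy=0$. This proves (1).

Recall that $|1-\ee(y)|\ge4\|y\|$. If $s_i,s_j<s$ and $i\ne j$, then
$\|(i-j)\omega\|<s$, and hence $|i-j|>(\gamma/s)^{1/\sigma}$. So at most
$1+N(s/\gamma)^{1/\sigma}$ of the $s_j$ are less than $s$. Under the hypothesis
of (2), for large $N$,
\[
\sum_{j\in J}\ln\frac{\max(s_j,\varepsilon)}{s_j}
=\int_{N^{-A}}^{\varepsilon}\#\{j\in J:s_j<s\}\,\frac{ds}s
\le A\ln N+\sigma N(\varepsilon/\gamma)^{1/\sigma}.
\]
Divide by $N$, let $N\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\subsection{Generalized eigenfunctions}
We need the following simple case of the eigenfunction expansion \cite{Ber}.

\begin{lemma}\label{expansion}
Let $\Gamma$ be countable, and let $L$ be a bounded self-adjoint operator on
$\ell^2(\Gamma)$ whose matrix has absolutely summable rows. Fix $o\in\Gamma$,
and let $\mu$ be the spectral measure of $\delta_o$. There are Borel functions
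$\psi_p$, $p\in\Gamma$, such that $\psi_o=1$,
\[
\int|\psi_p|^2\,d\mu\le1,\qquad
\langle\delta_p,\one_S(L)\delta_o\rangle=\int_S\psi_p\,d\mu
\quad\text{for Borel }S .
\]
For $\mu$-a.e.\ $E$ and all $p$ we have $\sum_qL_{pq}\psi_q(E)=E\psi_p(E)$,
with absolute convergence.
\end{lemma}

\begin{proof}
Since $|\langle\delta_p,f(L)\delta_o\rangle|\le\|f\|_{L^2(\mu)}$, the Riesz
representation theorem provides $\psi_p$. The series $\sum_qL_{pq}\psi_q$
converges absolutely in $L^1(\mu)$. Its integral over any Borel set $S$ is
$\langle\delta_p,L\one_S(L)\delta_o\rangle=\int_SE\psi_p\,d\mu$.
\end{proof}

\subsection{Bounded solutions}
The next lemma is a consequence of subordinacy theory \cite{GP}. We include a
direct proof in the manner of Simon \cite{Simon}.

\begin{lemma}\label{bounded}
Let $H=\Delta+V$ with $V$ real and bounded, and let $\mu$ be the spectral
measure of $\delta_0$. Let $\mathcal B$ be the set of real $E$ for which every
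solution of $Hu=Eu$ is bounded. Then $\mathcal B$ is Borel and
$\mu|_{\mathcal B}$ is absolutely continuous.
\end{lemma}

\begin{proof}
The transfer matrices $T_E(n,m)$ have determinant one. So $E\in\mathcal B$ if
and only if $C=\sup_{n,m}\|T_E(n,m)\|$ is finite, and $\mathcal B$ is an
$F_\sigma$ set. Let $E\in\mathcal B$ and $\varepsilon>0$. Expanding the product
in powers of $\varepsilon$ gives
$\|T_{E+i\varepsilon}(n,m)\|\le C(1+C\varepsilon)^{|n-m|}$. The vector
$u=(H-E-i\varepsilon)^{-1}\delta_0$ satisfies the homogeneous equation at all
$n\ge1$. Hence $|u_n|^2+|u_{n+1}|^2\ge C^{-2}e^{-2C}|u_0|^2$ for
$0\le n\le1/\varepsilon$, and
\[
|u_0|\ge\operatorname{Im}u_0=\varepsilon\|u\|^2
\ge\tfrac12C^{-2}e^{-2C}|u_0|^2 .
\]
Thus $u_0=\int(E'-E-i\varepsilon)^{-1}d\mu(E')$ stays bounded as
$\varepsilon\to0$. By de la Vall\'ee Poussin's theorem, the singular part of
$\mu$ is carried by the energies at which this integral is unbounded.
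\end{proof}

\section{A recurrence with cosine coefficients}

\subsection{The two-point estimate}
For real parameters $(c_0,c_1,d_0,d_1)$, put
\[
c(\theta)=c_0+2c_1\cos2\pi\theta,\qquad d(\theta)=d_0+2d_1\cos2\pi\theta,
\]
and consider the recurrence
\begin{equation}\label{rec}
c(\theta_{n+1})w_{n+1}+c(\theta_{n-1})w_{n-1}+d(\theta_n)w_n=0,\qquad n\in\Z .
\end{equation}
The function $c$ may have zeros. For $N\in\Z\setminus\{0\}$, call $\theta$
\emph{$(N,A)$-nonresonant} if
\[
\|2\theta+j\omega\|\ge|N|^{-A}\qquad\text{for all }|j|\le3|N| .
\]

\begin{proposition}\label{two-point}
Let $A>0$, and let $K\subset\R^4$ be a compact set of parameters on which
\begin{equation}\label{cond}
|d_1|>\max(|c_0|,2|c_1|).
\end{equation}
There are $\eta,N_0>0$, depending only on $K$, $A$ and $\omega$, with the
following property. If the parameters lie in $K$, $|N|\ge N_0$, and $\theta$ is
$(N,A)$-nonresonant, then every solution of \eqref{rec} satisfies
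\[
|w_0w_N|\le e^{-\eta|N|}\sum_{|j|\le2|N|}|w_j|^2 .
\]
\end{proposition}

\begin{proof}
By the symmetry $(n,\theta)\mapsto(-n,-\theta)$ we may assume $N>0$. All terms
$o(N)$ below are uniform in $\theta$ and in the parameters.

Let $M(s)$ be the largest modulus of a root of $z^2-sz+c_1^2$. It equals
$|c_1|$ for $|s|\le2|c_1|$, and then increases strictly with $|s|$. By
\eqref{cond},
\[
r:=M(c_0)<R:=M(d_1).
\]
Put $\rho=(r+R)/2$. By compactness, $\rho$ is bounded away from $0$, and both
$r/\rho$ and $\rho/R$ are bounded away from $1$.

\smallskip
\noindent\textbf{Step 1: the off-diagonal terms.}
If $r=0$, then $c\equiv0$. Otherwise let $z$ be a root of $z^2-c_0z+c_1^2$ with
$|z|=r$, and put $\zeta=c_1/z$. Then $|\zeta|\le1$ and
$c(\theta)=z(1+\zeta\ee(\theta))(1+\zeta\ee(-\theta))$. In either case,
Lemma~\ref{products}(1) shows that for intervals $J$ with $1\le|J|\le N$,
\begin{equation}\label{offdiag}
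\prod_{j\in J}|c(\theta_j)|\le r^{|J|}e^{o(N)} .
\end{equation}

\smallskip
\noindent\textbf{Step 2: the determinants.}
Let $\Delta_k$ be the restriction of $\Delta$ to $[1,k]$. The determinant of
\eqref{rec} on this interval is
\[
P_k(\theta)=\det\bigl(\Delta_k\diag(c(\theta_n))+\diag(d(\theta_n))\bigr),
\qquad P_0=1 .
\]
It is a trigonometric polynomial of degree at most $k$. Since $c$ and $d$ are
even, reversing the order of the sites shows that $P_k$ is an even function of
$\theta+\frac{k+1}2\omega$. Therefore
\[
P_k(\theta)=Q_k\bigl(\cos2\pi(\theta+\tfrac{k+1}2\omega)\bigr)
\]
for a polynomial $Q_k$ of degree at most $k$.

The coefficient of $\ee(k\theta)$ in $P_k$ has modulus
$|\det(c_1\Delta_k+d_1)|$. This last determinant is
$\sum_{j=0}^kz_+^jz_-^{k-j}$, where $z_\pm$ are the roots of $z^2-d_1z+c_1^2$.
They are real and $z_+z_-\ge0$, so there is no cancellation in the sum. Hence
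\begin{equation}\label{herman}
R^k\le\|P_k\|_\infty\le B^k,\qquad
B:=\max_K\,(2\|c\|_\infty+\|d\|_\infty).
\end{equation}

\smallskip
\noindent\textbf{Step 3: the choice of scale.}
Choose $k\in\{0,\dots,N\}$ to maximize $\rho^{-k}\|P_k\|_\infty$. Then
\begin{equation}\label{scale}
\|P_{k-s}\|_\infty\le\rho^{-s}\|P_k\|_\infty\qquad(0\le s\le k).
\end{equation}
Comparing $k$ with $N$ and using \eqref{herman} gives
$(B/\rho)^k\ge(R/\rho)^N$. So $k\ge\beta N$ for some $\beta=\beta(K)>0$.

\smallskip
\noindent\textbf{Step 4: interpolation.}
Let $\mathcal M$ be the set of integers
\[
m=n-p,\qquad n\in\{0,N\},\quad
\lceil k/4\rceil\le p\le\lceil k/4\rceil+\lfloor k/2\rfloor .
\]
For such $p$, both $p$ and $q=k+1-p$ lie in $[k/4,k]$. The set $\mathcal M$
consists of two disjoint intervals in $[-k,N-1]$ and has $k+1$ or $k+2$
elements. We claim that
\begin{equation}\label{large}
\|P_k\|_\infty\le e^{o(N)}|P_k(\theta_m)|\qquad\text{for some }m\in\mathcal M .
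\end{equation}

Put $y_m=\theta_m+\frac{k+1}2\omega$, so that
$P_k(\theta_m)=Q_k(\cos2\pi y_m)$. For distinct $l,m\in\mathcal M$,
\[
y_l-y_m=(l-m)\omega,\qquad y_l+y_m=2\theta+(l+m+k+1)\omega,
\]
with $|l-m|\le2N$ and $|l+m+k+1|\le3N$. Hence, for large $N$,
\begin{equation}\label{separated}
|1-\ee(y_l\pm y_m)|\ge N^{-\max(A,\sigma+1)} .
\end{equation}
In particular the nodes $\cos2\pi y_m$ are distinct. The Lagrange basis
polynomials for these nodes satisfy, for real $y$,
\[
\prod_{l\ne m}\frac{|\cos2\pi y-\cos2\pi y_l|}{|\cos2\pi y_m-\cos2\pi y_l|}
=\prod_{l\ne m}\frac{|1-\ee(y_l-y)|\,|1-\ee(y_l+y)|}
{|1-\ee(y_l-y_m)|\,|1-\ee(y_l+y_m)|}.
\]
The set $\mathcal M\setminus\{m\}$ is a union of at most three intervals. So
the numerator and the denominator on the right each split into at most six
products as in Lemma~\ref{products}. By that lemma and \eqref{separated}, the
quotient is at most $e^{o(N)}$. Lagrange's formula for $Q_k$ now gives
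\eqref{large}.

\smallskip
\noindent\textbf{Step 5: Cramer's rule.}
Take $m=n-p$ as in \eqref{large}, and let $q=k+1-p$. Regard \eqref{rec} on
$[m+1,m+k]=[n-p+1,n+q-1]$ as a linear system with boundary data $w_{n-p}$ and
$w_{n+q}$. Cramer's rule gives
\begin{align*}
|P_k(\theta_m)w_n|\le{}&|P_{k-p}(\theta_n)|\,|w_{n-p}|
\prod_{j=n-p}^{n-1}|c(\theta_j)|\\
&+|P_{k-q}(\theta_m)|\,|w_{n+q}|\prod_{j=n+1}^{n+q}|c(\theta_j)| .
\end{align*}
Insert \eqref{offdiag}, \eqref{scale} and \eqref{large}, and divide by
$\|P_k\|_\infty$. Since $p,q\ge\beta N/4$,
\[
|w_n|\le e^{o(N)}(r/\rho)^{\beta N/4}\max_{|j|\le2N}|w_j| .
\]
Here $n$ is one of $0$ and $N$. Multiplying by the value of $|w|$ at the other
one finishes the proof.
\end{proof}

\subsection{The recurrence for the operator}
Suppose that $f_{n+1}+f_{n-1}=Ef_n$ for all $n\notin\kappa\Z$. By induction,
for $n\in\kappa\Z$,
\begin{equation}\label{cheb}
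f_{n\pm j}=a_jf_{n\pm1}-a_{j-1}f_n\qquad(1\le j\le\kappa).
\end{equation}
Adding the two identities with $j=\kappa$, we get
\begin{equation}\label{decim}
f_{n+\kappa}+f_{n-\kappa}-tf_n=a\,(f_{n+1}+f_{n-1}-Ef_n),\qquad n\in\kappa\Z .
\end{equation}

Let $\mu_\theta$ be the spectral measure of $\delta_0$ for $H_\theta$. The shift
by $\kappa$ sites conjugates $H_\theta$ to $H_{\theta+\omega}$, so the spectral
measure of $\delta_\kappa$ for $H_\theta$ is $\mu_{\theta+\omega}$.

\begin{lemma}\label{direct}
Let $u$ be any solution of $H_\theta u=Eu$, and put $U_m=u_{\kappa m}$.
\begin{enumerate}
\item We have
\begin{equation}\label{sub}
U_{m+1}+U_{m-1}+a\,v(\theta_m)U_m=t\,U_m .
\end{equation}
The sequence $w_m=U_m/(1-\tau\cos2\pi\theta_m)$ solves \eqref{rec} with
\[
(c_0,c_1,d_0,d_1)=(1,-\tau/2,-t,g).
\]
\item If $a(E)\ne0$, then $|u_n|\le C(E)(|U_m|+|U_{m+1}|)$ for
$\kappa m\le n\le\kappa(m+1)$.
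\end{enumerate}
Moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item No zero of $a$ is an eigenvalue of $H_\theta$.
\item If $\mu_\theta(S)=\mu_{\theta+\omega}(S)=0$, then $\one_S(H_\theta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \eqref{decim} with $f=u$, and part (2) follows from \eqref{cheb}.

For (3), let $a(E)=0$ and $u\in\ell^2$. Then $\Delta U=tU$, so $U=0$, because
$\Delta$ has no eigenvalues. It follows that $\Delta u=Eu$, so $u=0$.

For (4), the projection $\Pi=\one_S(H_\theta)$ annihilates $\delta_0$ and
$\delta_\kappa$. As in \eqref{cheb},
$\delta_\kappa=a(H_\theta)\delta_1-a_{\kappa-1}(H_\theta)\delta_0$. Hence
$a(H_\theta)\Pi\delta_1=0$, and $\Pi\delta_1=0$ by (3). The pair
$\delta_0,\delta_1$ is cyclic, so $\Pi=0$.
\end{proof}

\subsection{The recurrence for the dual operator}
Write $v(\theta)=\sum_j\hat v_j\ee(j\theta)$. The coefficients $\hat v_j$ are
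real, even and summable. For $x\in\T$, the Aubry dual of \eqref{model} acts on
$\ell^2(\Z\times\Z_\kappa)$, where $\Z_\kappa=\Z/\kappa\Z$, by
\begin{align*}
(\widehat H_x\phi)(k,n)={}&\ee(x+k\alpha)\,\phi(k,n+1)
+\ee(-x-k\alpha)\,\phi(k,n-1)\\
&+\one_{\kappa\Z}(n)\sum_j\hat v_j\,\phi(k-j,n).
\end{align*}
It is self-adjoint, norm continuous in $x$, and bounded on $\ell^1$ uniformly
in $x$. Apply Lemma~\ref{expansion} to it with $o=(0,0)$. Denote the spectral
measure by $\hat\mu_x$, and abbreviate $\psi_{(k,0)}$ to $\psi_k$; these
functions of $E$ also depend on $x$. Define complex measures
\begin{equation}\label{nu}
\nu_k(S)=\int_\T\langle\delta_{(k,0)},\one_S(\widehat H_x)\delta_o\rangle\,dx
=\int_\T\Bigl(\int_S\psi_k\,d\hat\mu_x\Bigr)dx .
\end{equation}

\begin{lemma}\label{dual}
\leavevmode
\begin{enumerate}
\item For every $x$ and $\hat\mu_x$-a.e.\ $E$,
\begin{equation}\label{dualeq}
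\bigl(2\cos2\pi(\kappa x+k\omega)-t\bigr)\psi_k+a\sum_j\hat v_j\psi_{k-j}=0,
\qquad k\in\Z .
\end{equation}
The sequence $(\psi_k)$ solves \eqref{rec} with phase $\kappa x$ and
\[
(c_0,c_1,d_0,d_1)=(g,-\tau/2,-t,1).
\]
\item For continuous $f$, the function $\theta\mapsto\int f\,d\mu_\theta$ is
continuous, and its $k$-th Fourier coefficient is $\int f\,d\nu_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $k$, and put $f_n=\ee(n(x+k\alpha))\psi_{(k,n)}(E)$ for $n\in\Z$. By the
eigenvalue equation, $f_{n+1}+f_{n-1}-Ef_n$ vanishes for $n\notin\kappa\Z$ and
equals $-\sum_j\hat v_j\psi_{k-j}$ for $n=0$. So \eqref{decim} at $n=0$ is
\eqref{dualeq}.

Since $(1-\tau\cos2\pi\theta)v(\theta)=2\lambda\cos2\pi\theta$, we have
$(1-\frac\tau2\Delta)(\hat v*\psi)=\lambda\Delta\psi$. Applying
$1-\frac\tau2\Delta$ to \eqref{dualeq} therefore gives \eqref{rec} with
$d(y)=2\cos2\pi y-t$ and
$c(y)=\lambda a-\frac\tau2d(y)=g-\tau\cos2\pi y$.

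(2) By uniform approximation we may assume that $f$ is a polynomial. For
$\phi\in\ell^1(\Z\times\Z_\kappa)$, define the bounded sequence
\[
(W_x\phi)_n=\sum_k\phi(k,n)\,\ee\bigl(k\theta+n(x+k\alpha)\bigr).
\]
Substitution shows that $H_\theta W_x=W_x\widehat H_x$. Hence
\[
\bigl(f(H_\theta)W_x\delta_o\bigr)_0
=\sum_k\ee(k\theta)\,\langle\delta_{(k,0)},f(\widehat H_x)\delta_o\rangle .
\]
Now $(W_x\delta_o)_n=\one_{\kappa\Z}(n)\ee(nx)$, whose integral over $x$ is
$\delta_0$. Integrating in $x$ gives the absolutely convergent expansion
$\int f\,d\mu_\theta=\sum_k\ee(k\theta)\int f\,d\nu_k$.
\end{proof}

Since $|\tau|<1$, condition \eqref{cond} holds for the parameters of
Lemma~\ref{direct} exactly when $|g|>1$, and for those of Lemma~\ref{dual}
exactly when $|g|<1$. This is where the mobility edge comes from.

\section{Pure absolutely continuous spectrum}

\begin{theorem}\label{pac}
For every $\theta$, the operator $H_\theta$ is purely a.c.\ in $\{|g|<1\}$.
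\end{theorem}

\begin{proof}
Let $I$ be a bounded open interval whose closure lies in $\{|g|<1,\ a\ne0\}$.
By Lemma~\ref{direct}(3),(4), it suffices to show that $\mu_\theta|_I$ is
absolutely continuous for every such $I$ and every $\theta$.

\smallskip
\noindent\textbf{Step 1: localization of the dual.}
For $k\neq0$, let $X_k$ be the set of $x\in\T$ for which $\kappa x$ fails to be
$(k,3)$-nonresonant. Its Lebesgue measure satisfies
$|X_k|\le2(6|k|+1)|k|^{-3}$. As $E$ ranges over $\overline I$, the parameters
in Lemma~\ref{dual}(1) form a compact set on which \eqref{cond} holds. Recall
that $\psi_0=1$ and $\int|\psi_j|^2d\hat\mu_x\le1$. Integrating the inequality
of Proposition~\ref{two-point} over $I$, we find for large $|k|$ that
\begin{equation}\label{edl}
\int_I|\psi_k|\,d\hat\mu_x\le(4|k|+1)e^{-\eta|k|}\qquad\text{if }x\notin X_k .
\end{equation}
For all $x$ and $k$, the left side is at most $1$.

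\smallskip
\noindent\textbf{Step 2: the spectral measure at every phase.}
By \eqref{nu} and \eqref{edl}, the total variation of $\nu_k$ on $I$ satisfies
\[
|\nu_k|(I)\le|X_k|+(4|k|+1)e^{-\eta|k|}
\]
for large $|k|$. Thus $\sum_k|\nu_k|(I)<\infty$. Let $f$ be continuous with
compact support in $I$. By Lemma~\ref{dual}(2), the continuous function
$\theta\mapsto\int f\,d\mu_\theta$ has summable Fourier coefficients, so it
equals its Fourier series at every point. Hence
\begin{equation}\label{series}
\mu_\theta|_I=\sum_k\ee(k\theta)\,\nu_k|_I\qquad\text{for every }\theta,
\end{equation}
with convergence in total variation.

\smallskip
\noindent\textbf{Step 3: Bloch waves.}
Fix any $\theta$, and let $\mathcal B$ be the set of Lemma~\ref{bounded} for
$H_\theta$. By the Borel--Cantelli lemma, almost every $x$ lies in only
finitely many $X_k$. Fix such an $x$; then $2\kappa x\notin\omega\Z+\Z$. By
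\eqref{edl}, $\sum_k|\psi_k(E)|<\infty$ for $\hat\mu_x$-a.e.\ $E\in I$. For
such an $E$ at which \eqref{dualeq} holds, the sequence
\[
U_m=\sum_k\psi_k(E)\,\ee\bigl(k\theta+m(\kappa x+k\omega)\bigr)
\]
is a bounded solution of \eqref{sub}, and so is $\overline U$.

These two solutions are linearly independent. Indeed, averaging over $m$ term
by term, we see that $\ee(-m\kappa x)U_m$ has Ces\`aro mean $\psi_0=1$, while
$\ee(-m\kappa x)\overline{U_m}$ has Ces\`aro mean $0$. So all solutions of
\eqref{sub} are bounded, and $E\in\mathcal B$ by Lemma~\ref{direct}(1),(2).

We have shown that $\hat\mu_x(I\setminus\mathcal B)=0$ for almost every $x$. By
\eqref{nu}, $\nu_k(I\setminus\mathcal B)=0$ for all $k$. By \eqref{series},
$\mu_\theta(I\setminus\mathcal B)=0$. Lemma~\ref{bounded} completes the proof.
\end{proof}

\section{Anderson localization}

Let
\[
\Theta=\bigcup_{A>0}\bigl\{\theta:\ \|2\theta+j\omega\|\ge(2+|j|)^{-A}
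\text{ for all }j\in\Z\bigr\}.
\]
This set has full measure and is invariant under $\theta\mapsto\theta+\omega$.
Each $\theta\in\Theta$ is $(N,A+1)$-nonresonant for some $A$ and all large
$|N|$.

\begin{theorem}\label{al}
For every $\theta\in\Theta$, the operator $H_\theta$ has Anderson localization
in $\{|g|>1\}$.
\end{theorem}

\begin{proof}
Suppose that $|g(E)|>1$ and $a(E)\ne0$, and that $u$ solves $H_\theta u=Eu$
with $u_0\neq0$ and $|u_n|\le C(1+|n|)$. Apply Proposition~\ref{two-point},
with $K$ a single point, to the sequence $w$ of Lemma~\ref{direct}(1). It gives
$|u_{\kappa N}|\le C'|N|^3e^{-\eta|N|}$ for large $|N|$. By
Lemma~\ref{direct}(2), $u$ decays exponentially.

Now apply Lemma~\ref{expansion} to $H_\theta$ with $o=0$. For
$\mu_\theta$-a.e.\ $E$ it gives a solution with $u_0=1$ and
$\sum_n(1+n^2)^{-1}|u_n|^2<\infty$, since this sum has a finite integral. The
zeros of $a$ carry no mass, by Lemma~\ref{direct}(3). So $\mu_\theta$-a.e.\ $E$
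in $\{|g|>1\}$ is an eigenvalue of $H_\theta$. The same holds for
$\mu_{\theta+\omega}$, because $\theta+\omega\in\Theta$. By
Lemma~\ref{direct}(4), the spectrum in $\{|g|>1\}$ is pure point.

Finally, by Lemma~\ref{direct}(2),(3), an eigenfunction that vanishes at $0$
and $\kappa$ also vanishes at $1$, which is impossible. So the first paragraph
applies to every eigenfunction with $|g(E)|>1$, or to its shift by $\kappa$
sites.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Combine Theorems~\ref{pac} and~\ref{al}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gaa}]
Here $\kappa=1$ and $g(E)=\lambda+\tau E/2$. As operators,
\[
\sgn(\lambda)\,g(H_\theta)=\sgn(\lambda)\frac\tau2\Delta
+\frac{|\lambda|}{1-\tau\cos2\pi(\theta+n\alpha)}\ge-|\tau| .
\]
So $\sgn(\lambda)g>-1$ on the spectrum. There, $|g|<1$ is equivalent to
$\sgn(\lambda)\tau E<2(1-|\lambda|)$, and $|g|>1$ to the opposite strict
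inequality. Theorem~\ref{thm-main} gives the first assertion. If
$\lambda\tau>0$, then $\sgn(\lambda)\tau=|\tau|$, and (1)--(3) follow by
comparing $2(1-|\lambda|)/|\tau|$ with $\underline E(V_1)$ and
$\overline E(V_1)$.
\end{proof}

For the mosaic model we also need to locate a few points of the spectrum.

\begin{lemma}\label{points}
The set $\Sigma(V_2)$ is symmetric about $0$. It contains $0$ and the points
$2\cos(\pi l/\kappa)$, $1\le l<\kappa$. Moreover $\overline E(V_2)\ge\sqrt2$.
\end{lemma}

\begin{proof}
Multiplication by $(-1)^n$ conjugates $H_\theta$ to $-H_{\theta+1/2}$. This
gives the symmetry, and then
$\overline E(V_2)=\|H_\theta\|\ge\|H_\theta\delta_0\|\ge\sqrt2$. The sequence
$\sin(\pi ln/\kappa)$ vanishes on $\kappa\Z$, so it is a nonzero bounded
solution at $E=2\cos(\pi l/\kappa)$. Hence this energy lies in the spectrum.

For $\theta=1/4$ the potential is odd in $n$, so $H_{1/4}$ anticommutes with
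the reflection $(\mathcal Ru)_n=(-1)^nu_{-n}$. If $H_{1/4}$ were invertible,
$u=H_{1/4}^{-1}\delta_0$ would satisfy $\mathcal Ru=-u$. Then $u_0=0$ and
$u_1=u_{-1}=1/2$, and $\sgn(n)u_n$ would be a nonzero element of
$\ker H_{1/4}$. This contradiction shows that $0\in\Sigma(V_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-k2}]
Here $g(E)=\lambda E$. By Lemma~\ref{points}, the maximum of $|g|$ on the
spectrum is $|\lambda|\overline E(V_2)$, and the spectrum contains $0$ and
$\pm\overline E(V_2)$. Apply Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-k3}]
Here $g(E)=\lambda(E^2-1)$, so $|g|<1$ means that
$1-1/|\lambda|<E^2<1+1/|\lambda|$. Since $\overline E(V_2)\ge\sqrt2$, the
maximum of $|g|$ on the spectrum is $|\lambda|(\overline E(V_2)^2-1)$.
Theorem~\ref{thm-main} gives the spectral types in all three cases. In (2) and
(3) we have $\overline E(V_2)>E_c^1$, so each component contains one of the
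points $0$, $\pm1$, $\pm\overline E(V_2)$. By Lemma~\ref{points}, these points
lie in the spectrum.
\end{proof}

\end{document}
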